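\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assertion}{Assertion}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\bg}{\bar{\mathfrak g}}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\renewcommand{\arraystretch}{1.25}

\title{Group classification of the general semilinear wave equation in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, up to local point transformations, the Lie symmetries of all analytic equations $u_{tt}=u_{xx}+F(t,x,u,u_t,u_x)$. The symmetry algebra is either infinite-dimensional or of dimension at most five. Apart from linear equations, there are 33 cases of the first kind and 48 of the second. Exactly seven families attain dimension five. One of them, $u_{tt}=u_{xx}+|u_x|^{1/2}+cx$ with $c\ne0$, lies in the subclass $F_{u_t}=0$ classified by Lahno, Zhdanov and Magda, and is absent from their list. We give exact solutions of this equation.
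\end{abstract}

\section*{Introduction}

Hyperbolic equations in the plane were among the first objects of group analysis. Lie classified the linear ones \cite{Lie81,Ovs}. He also showed that the Liouville equation is the only nonlinear equation $u_{tx}=f(u)$ with an infinite point symmetry group (see the account in \cite{BLP}). These equations, like the sine-Gordon, Tzitzeica and Goursat equations, are semilinear. In characteristic variables any semilinear hyperbolic equation expresses $u_{tx}$ as a function of five arguments. The natural problem is to classify symmetries with no restriction on this function.

Lahno, Zhdanov and Magda \cite{LZM,LZ} treated the case of four arguments, in which the nonlinearity does not contain the time derivative. Boyko, Lokaziuk and Popovych \cite{BLP} corrected and completed the part of that work in which it contains no derivatives. Popovych \cite{Pop} found all point and contact transformations between equations of the full class. To our knowledge, the symmetries of the full class have not been classified, and no bound on their finite dimension has been given.

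This paper solves that problem. The full class is easier to handle than its size suggests, because it admits arbitrary changes of the dependent variable and these merge many cases.

\section{Group classification algorithm}

We study the equations
\begin{equation}\label{eq}
u_{tx}=F(t,x,u,p,q),\qquad p=u_t,\quad q=u_x .
\end{equation}
In the variables $s=t+x$, $y=t-x$ the left-hand side is $u_{ss}-u_{yy}$, so this is the class of the abstract. The closest classes with published classifications are
\begin{eqnarray*}
u_{ss}=u_{yy}+F(s,y,u,u_y); && \cite{LZM,LZ}\\
u_{tx}=F(t,x,u); && \cite{BLP}\\
u_{ss}=f(y,u_y)u_{yy}+g(y,u_y); && \cite{BCP}\\
u_{ss}=f(y,u)u_{yy}+g(y,u). && \cite{VBP}
\end{eqnarray*}
The first two are subclasses of (\ref{eq}), and the other two intersect it.

Let $\g$ be the maximal Lie invariance algebra of (\ref{eq}). Let $\fv$ be its ideal of vertical operators $\eta\p_u$, and let $\bg=\g/\fv$ be its projection to the $(t,x)$-plane. We proceed in three steps.
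\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item We determine the possible $\fv$ and $\bg$, and single out the equations with $\dim\g=\infty$.
\item For each pair $(\fv,\bg)$ we construct the algebras $\g$ and the invariant equations.
\item We prove that the algebras obtained are maximal and inequivalent.
\end{enumerate}
This is a variant of the algebraic method of \cite{LZM}, but it needs no lists of abstract Lie algebras. The idea of applying Lie's theorem on vector fields on the line to both characteristic variables comes from \cite{BLP}. Lifts of planar algebras to three dimensions are studied in general in \cite{Sch}.

All functions are real analytic and all statements are local. We pass freely to a smaller box around a generic point. The dimensions that separate our cases take finitely many values and can only grow when the box shrinks, so we assume that they have stabilized. Logarithms, and powers with symbolic or fractional exponents, are taken of absolute values.

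The letters $a,b,c,k,m,n$ denote real constants, $\varepsilon,\delta\in\{0,1\}$, and $G$ is an arbitrary function. Besides $s$ and $y$ we use
\begin{gather*}
z=x-\varepsilon t,\qquad w=u_y=\tfrac12(p-q),\\
P=\p_t+\varepsilon\p_x,\qquad D_k=t\p_t+kx\p_x,\qquad D=D_1=s\p_s+y\p_y,\qquad K=t^2\p_t+x^2\p_x,\\
S(\mu,\nu,a)=(\nu-a)t\p_t+(\mu-a)x\p_x+(\mu+\nu-a)u\p_u,\\
R(\xi)=\xi(x)\p_x-(\xi'u+\xi'')\p_u,\qquad \tilde R(\tau)=\tau(t)\p_t-(\tau'u+\tau'')\p_u .
\end{gather*}
The operator $S(\mu,\nu,a)$ scales $p$, $q$ and $u_{tx}$ with weights $\mu$, $\nu$ and $a$.

\begin{theorem}\label{main}
Near each point of an open dense subset of the domain of $F$, either equation (\ref{eq}) is point equivalent to a linear one, or the pair consisting of the equation and $\g$ is point equivalent to a pair from exactly one row of Tables 1--7.

The 48 rows of Tables 1--5 have $\dim\g\le5$, with equality precisely in Table 1. The 33 rows of Tables 6 and 7 have $\dim\g=\infty$. Every row occurs: for all admissible constants, its algebra is the maximal one for a suitable $G$.
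\end{theorem}

\begin{center}
Table 1. {\it Equations with five-dimensional algebras}\\[1mm]
$\begin{array}{|c|l|l|}\hline
&F&\text{Basis of }\g\\\hline
1&p^mq^n,\ \ m,n\ne0,1&\p_t,\ \p_x,\ \p_u,\ S(1,0,m),\ S(0,1,n)\\
2&e^pq^n,\ \ n\ne0,1&\p_t,\ \p_x,\ \p_u,\ S(0,0,1)+t\p_u,\ S(0,1,n)\\
3&cy^{-1}(pq)^{1/2},\ \ c\ne0&\p_u,\ u\p_u,\ \p_t+\p_x,\ D,\ K\\
4&w^m,\ \ m\ne0,1&\p_u,\ s\p_u,\ \p_s,\ \p_y,\ D+\frac{m-2}{m-1}u\p_u\\
5&e^w&\p_u,\ s\p_u,\ \p_s,\ \p_y,\ D+(u-y)\p_u\\
6&\ln w&\p_u,\ s\p_u,\ \p_s,\ \p_y,\ D+(2u+\frac12s^2)\p_u\\
7&w^{1/2}+cy,\ \ c\ne0&\p_u,\ s\p_u,\ \p_s,\ \p_y+\frac c2s^2\p_u,\ D+3u\p_u\\\hline
\end{array}$
\end{center}

Rows 4--6 were found in \cite{LZM}, and row 3 is an equation of Goursat's type \cite{Gou}.

\section{Preliminary group classification of equation (\ref{eq})}

\begin{assertion}[{\cite[Theorem 2(i)]{Pop}}]
Up to the interchange $t\leftrightarrow x$, the point transformations between equations (\ref{eq}) are exactly
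\[
\tilde t=T(t),\qquad\tilde x=X(x),\qquad\tilde u=U(t,x,u),\qquad T'X'U_u\ne0 .
\]
They act by $T'X'\tilde F=U_uF+U_{tx}+U_{xu}p+U_{tu}q+U_{uu}pq$.
\end{assertion}

In particular, the condition $F_{pp}F_{qq}\ne0$ is invariant. Every symmetry has the form $Q=\bar Q+\eta(t,x,u)\p_u$ with $\bar Q=\tau(t)\p_t+\xi(x)\p_x$. The invariance criterion gives the classifying equation
\begin{multline}\label{cl}
\tau F_t+\xi F_x+\eta F_u+\bigl(\eta_t+(\eta_u-\tau')p\bigr)F_p+\bigl(\eta_x+(\eta_u-\xi')q\bigr)F_q\\
=(\eta_u-\tau'-\xi')F+\eta_{tx}+\eta_{xu}p+\eta_{tu}q+\eta_{uu}pq .
\end{multline}

We often \emph{straighten} a subalgebra whose basis has pointwise independent projections $\bar Q$. By the Frobenius theorem it has a first integral $U$ with $U_u\neq0$, and taking $U$ as the new $u$ gives $\eta=0$. If the coefficients are $\eta=hu+\rho(t,x)$, we may instead subtract from $u$ a function whose graph is invariant. This gives $\rho=0$ and keeps $h$.

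\begin{lemma}\label{vert}
Suppose that (\ref{eq}) is equivalent neither to a linear equation nor to one with $F=F(t,x,p)$. Then a change of $u$ reduces $\fv$ to one of
\[
0,\qquad\langle\p_u\rangle,\qquad\langle\p_u,u\p_u\rangle,\qquad\langle\p_u,\phi(t,x)\p_u\rangle\quad(\phi_t\phi_x\ne0).
\]
\end{lemma}

\pf Let $\fv\ne0$ and reduce a nonzero element to $\p_u$, so that $F_u=0$. Let $\Phi$ be the space of functions $\phi(t,x)$ with $\phi\p_u\in\fv$. By (\ref{cl}), it is defined by
\begin{equation}\label{phi}
\phi_tF_p+\phi_xF_q=\phi_{tx}.
\end{equation}
Two functionally independent solutions would make the equation linear. A nonconstant solution with $\phi_t\phi_x=0$ would give $F_q=0$ or $F_p=0$, which is excluded. If $\phi$ and $\psi(\phi)$ are solutions, then $\psi''\phi_t\phi_x=0$. Hence $\Phi=\langle1\rangle$, or $\Phi=\langle1,\phi\rangle$ with $\phi_t\phi_x\ne0$. In particular,
\begin{equation}\label{const}
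\phi\ne0\ \text{ and }\ \phi,\,f\phi,\,f^2\phi\in\Phi\quad\Longrightarrow\quad f=\text{const}.
\end{equation}

For any element of $\fv$, equation (\ref{cl}) reads
\begin{equation}\label{clv}
\eta_tF_p+\eta_xF_q+\eta_u(pF_p+qF_q-F)=\eta_{tx}+\eta_{xu}p+\eta_{tu}q+\eta_{uu}pq .
\end{equation}
Evaluating it at the vertices of a rectangle in the $(p,q)$-plane expresses $\p_u(\eta_t,\eta_x,\eta_u)$ linearly through $(\eta_t,\eta_x,\eta_u)$. So the restriction of $\fv$ to each line $t,x=\text{const}$ is finite-dimensional. Lie's theorem \cite[Theorem 2.70]{Olv} says that a nonzero finite-dimensional algebra of vector fields on a line is locally $\langle\p_u\rangle$, $\langle\p_u,u\p_u\rangle$ or $\langle\p_u,u\p_u,u^2\p_u\rangle$. Let $r$ be the generic dimension of the restriction.

If $r=1$, then $\fv=\Phi\p_u$.

If $r=2$, choose the element $\p_u$ in $[\fv,\fv]$. Then each $\eta$ equals $h(t,x)u+\rho(t,x)$, and $h\Phi\subset\Phi$. By (\ref{const}), $h$ is constant, so a shift of $u$ gives $\fv=\Phi\p_u+\langle u\p_u\rangle$. Now $pF_p+qF_q=F$. If $\Phi$ contained a nonconstant $\phi$, the Hessian of $F$ in $p,q$ would annihilate both $(p,q)$ and $(\phi_t,\phi_x)$, and the equation would be linear. Thus $\Phi=\langle1\rangle$.

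If $r=3$, choose the element $\p_u$ with hyperbolic restriction. Then each $\eta$ equals $\alpha e^{\lambda u}+\beta e^{-\lambda u}+\gamma$, where $\alpha,\beta,\gamma$ and $\lambda>0$ depend on $t,x$. Take $\eta$ with $\alpha\beta\ne0$. The commutator of $(\p_u^j\eta)\p_u$ and $(\p_u^{j+1}\eta)\p_u$ shows that $\lambda^{2j+2}\alpha\beta\in\Phi$ for $j\ge1$. Hence $\lambda$ is constant, and $\alpha e^{\lambda u}\p_u$ and $\beta e^{-\lambda u}\p_u$ belong to $\fv$. Commuting with these in turn gives $\alpha\beta\Phi\subset\Phi$, so $\alpha\beta$ is constant. After a shift of $u$, both $e^{\pm\lambda u}\p_u$ belong to $\fv$. Then (\ref{clv}) gives $pF_p+qF_q-F=\pm\lambda pq$ with both signs, a contradiction. \epf

In the last case of Lemma \ref{vert}, the commutators of $Q\in\g$ with $\p_u$ and $\phi\p_u$ show that $\eta_u$ and $\bar Q\phi-\phi\eta_u$ lie in $\Phi$. So $\bar Q\phi$ is a function of $\phi$, and differentiation gives
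\begin{equation}\label{slope}
\bar Q\ln(\phi_t/\phi_x)=\xi'-\tau' .
\end{equation}

\begin{lemma}\label{base}
Up to changes of $t$ and $x$ and their interchange, a finite-dimensional $\bg$ is one of
\begin{gather*}
\fa_{ij}=\langle t^l\p_t\ (0\le l<i),\ x^l\p_x\ (0\le l<j)\rangle,\qquad 0\le i,j\le3,\\
\langle P\rangle,\qquad\langle P,D\rangle,\qquad\fc_k=\langle\p_t,\p_x,D_k\rangle,\qquad\fs=\langle\p_t+\p_x,D,K\rangle .
\end{gather*}
Here $\fc_0=\fa_{21}$, and $\langle P\rangle=\fa_{10}$ if $\varepsilon=0$.
\end{lemma}

\pf By Lie's theorem the projections of $\bg$ to the two axes are $\fa_{i0}$ and $\fa_{0j}$. By Goursat's lemma, $\bg$ is their fibre product over a common quotient. The zero quotient gives $\fa_{ij}$. A one-dimensional quotient requires $i,j\in\{1,2\}$. It gives $\langle\p_t+\p_x\rangle$, or $\fc_k$ with $k\neq0$, or $\langle\p_t,t\p_t+\p_x\rangle$, which is equivalent to $\langle\p_t,D\rangle$. Otherwise $i=j\in\{2,3\}$ and $\bg$ is the graph of an isomorphism. This isomorphism is induced by an affine or projective map, which gives $\langle\p_t+\p_x,D\rangle$ or $\fs$. \epf

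\begin{lemma}\label{inf}
If the coefficients $\xi$ of the elements of $\g$ span an infinite-dimensional space, then $x^l\p_x\in\bg$ for $l=0,1,2,3$.
\end{lemma}

\pf Near a generic point, (\ref{cl}) is equivalent to its evaluations at finitely many values of $(p,q)$. These form a linear system $L\eta=M(\tau,\xi)$ with analytic coefficients.

We use the Riquier--Janet existence theorem \cite{Jan,Gol}: near a generic point there is a linear analytic differential operator $C$ such that, for analytic $f$, the system $L\eta=f$ has a local analytic solution if and only if $Cf=0$.

The components of $CM(\tau,\xi)$ have the form $\sum\alpha_i\tau^{(i)}+\sum\beta_j\xi^{(j)}$, with coefficients depending on $t,x,u$. Suppose that some $\beta_j$ is nonzero, and fix generic values of $t$ and $u$. Then a nonzero ordinary differential operator maps all the $\xi$ into the span of the $\alpha_i$, contrary to the hypothesis. Hence $CM(0,\xi)=0$ for every $\xi$. \epf

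The following four classes contain infinite-dimensional symmetry algebras, as substitution into (\ref{cl}) shows:
\begin{align}
u_{tx}&=G(t,x,p),\ \ G_{pp}\ne0,&&\text{admitting all }\ \phi(x)\p_u;\label{A}\\
u_{tx}&=qG(t,u,p),&&\text{admitting all }\ \xi(x)\p_x;\label{B}\\
u_{tx}&=e^uG(t,p),\ \ G\ne0,&&\text{admitting all }\ \xi(x)\p_x-\xi'\p_u;\label{C}\\
u_{tx}&=up+p^2,&&\text{admitting all }\ R(\xi).\label{D}
\end{align}
Note that invariance under $\p_x$ and $x\p_x$ already forces the form (\ref{B}).

\begin{lemma}\label{sl}
Under the hypothesis of Lemma \ref{vert}, let $\bg\supset\fa_{03}$. Then a change of $u$ brings the equation to the form (\ref{B}), (\ref{C}) or
\begin{equation}\label{S3}
u_{tx}=up+H(t,p,v),\qquad v=q-\tfrac12u^2,\qquad pH_p+2vH_v=2H .
\end{equation}
In the last case $R(1),R(x),R(x^2)\in\g$, no nonzero vertical field commutes with all three, and $\fv=0$. Moreover, $x^3\p_x\in\bg$ if and only if $H_v=0$, and then every $R(\xi)$ belongs to $\g$.
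\end{lemma}

\pf By Levi's theorem $\fa_{03}$ lifts to a subalgebra of $\g$. After straightening its first element, the commutation relations give the basis
\[
\p_x,\qquad x\p_x+\alpha\p_u,\qquad x^2\p_x+(2x\alpha+\beta)\p_u ,
\]
where $\alpha,\beta$ depend on $t,u$ and $[\alpha\p_u,\beta\p_u]=\beta\p_u$. A change of $u$ reduces $(\alpha,\beta)$ to $(0,0)$, $(-1,0)$ or $(-u,-2)$. The first two cases give (\ref{B}) and (\ref{C}).

In the third case the basis is $R(1),R(x),R(x^2)$. For $R(\xi)$, the coefficients of $\xi,\xi',\xi'',\xi'''$ in (\ref{cl}) give
\[
F_x=0,\qquad uF_u+pF_p+2qF_q=2F,\qquad F_u+uF_q=p,\qquad F_q=0 .
\]
The first three equations are equivalent to (\ref{S3}), and the fourth means $H_v=0$.

A vertical field commuting with the basis commutes with $u\p_u$ and $\p_u$, so it vanishes. The algebra $sl(2,\mathbb R)$ can act on $\langle\p_u\rangle$ or $\langle\p_u,u\p_u\rangle$ only by zero derivations. Relation (\ref{slope}) cannot hold for both $\p_x$ and $x\p_x$. Hence $\fv=0$.

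Suppose that $R(x^3)+\gamma\p_u\in\g$. Since $\fv=0$, its commutators with $R(1)$ and $R(x)$ give $\gamma_x=0$ and $u\gamma_u=-\gamma$. Thus $\gamma=f(t)/u$. In the variables $t,u,p,v$, equation (\ref{cl}) for this operator is a Laurent polynomial in $u$. Its only term of degree $-3$ is $2fpvu^{-3}$, which comes from $\eta_{uu}pq$. So $f=0$, and therefore $H_v=0$. \epf

\begin{theorem}\label{infinite}
The algebra $\g$ is infinite-dimensional if and only if the equation is equivalent to a linear one or to one of (\ref{A})--(\ref{D}). In particular, $\dim\g<\infty$ whenever $F_{pp}F_{qq}\ne0$.
\end{theorem}

\pf Sufficiency is clear. Let $\dim\g=\infty$, and let the equation be equivalent neither to a linear one nor to (\ref{A}). By Lemma \ref{vert}, the projection of $\g$ to one of the axes, say the $x$-axis, is infinite-dimensional. Lemmas \ref{inf} and \ref{sl} give (\ref{B}), (\ref{C}) or $F=up+f(t)p^2$. If $f\ne0$, a change of $t$ gives (\ref{D}). If $f=0$, the interchange $t\leftrightarrow x$ gives (\ref{B}). \epf

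Equations with infinite point groups were already studied by Medolaghi \cite{Med}, and symmetries with an arbitrary function are familiar in the theory of Liouville-type equations \cite{Sta}. We claim no novelty for the forms (\ref{A})--(\ref{D}) themselves.

\section{Group classification of equations with finite-dimensional algebras}

In this section $\dim\g<\infty$. We discard every realization that forces the equation to be linear or of one of the forms (\ref{A})--(\ref{D}), possibly after $t\leftrightarrow x$. In each row, $F$ is the general solution of (\ref{cl}) for the listed operators. The arguments of $G$ form a complete set of their invariants in the variables $t,x,u,p,q$.

\subsection{Equations with $\fv=0$}

\begin{theorem}\label{t0}
If $\fv=0$, the equation and its algebra reduce to a row of Table 2.
\end{theorem}

\begin{center}
Table 2. {\it The case $\fv=0$}\\[1mm]
$\begin{array}{|c|l|l|}\hline
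&F&\text{Basis of }\g\\\hline
1&G(t,x,u,p,q)&\text{none}\\
2&G(z,u,p,q)&P\\
3&G(u,p,q)&\p_t,\ \p_x\\
4&z^{-2}G(u,zp,zq)&P,\ D\\
5&e^uG(x,e^{-u}p,q)&\p_t,\ t\p_t-\p_u\\
6&pqG(u,p^{-k}q),\ \ k\ne0&\p_t,\ \p_x,\ D_k\\
7&pqG(e^{-u}p,e^{-ku}q)&\p_t,\ \p_x,\ D_k-\p_u\\
8&y^{-2}G(u,y^2pq)&\p_t+\p_x,\ D,\ K\\
9&y^{-2}G\bigl(e^u(yp-1),e^{-u}(yq-1)\bigr)&\p_t+\p_x,\ D,\ K+y\p_u\\
10&uq+q^2G\bigl(x,q^{-2}(2p-u^2)\bigr)&\tilde R(1),\ \tilde R(t),\ \tilde R(t^2)\\
11&uq+q^2G\bigl(q^{-2}(2p-u^2)\bigr)&\tilde R(1),\ \tilde R(t),\ \tilde R(t^2),\ \p_x\\
12&pqG(e^{-u}pq^a),\ \ a\ne0&\p_t,\ \p_x,\ t\p_t-\p_u,\ x\p_x-a\p_u\\\hline
\end{array}$
\end{center}

\pf The lifts obey the commutation relations of $\bg$. We go through Lemma \ref{base}. For $\bg=0$, $\langle P\rangle$, $\fa_{11}$ and $\langle P,D\rangle$, straightening gives rows 1--4.

For $\fa_{20}$ the operators are $\p_t$ and $t\p_t+\eta(x,u)\p_u$. The case $\eta=0$ is discarded, and otherwise we make $\eta=-1$. This is row 5.

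For $\fc_k$ they are $\p_t$, $\p_x$ and $D_k+\eta(u)\p_u$. We make $\eta=0$ or $-1$, which gives rows 6 and 7.

For $\fa_{22}$ the two dilations have commuting nonzero vertical parts $\eta_1(u)\p_u$ and $\eta_2(u)\p_u$. These are proportional, which gives row 12.

For $\fs$, straighten $\p_t+\p_x$ and $D$. The lift $K+\eta\p_u$ satisfies $\eta_t+\eta_x=0$ and $D\eta=\eta$. So $\eta=yf(u)$, and we make $f=0$ or $1$. These are rows 8 and 9.

For $\fa_{3j}$, Lemma \ref{sl} with $t\leftrightarrow x$ gives the operators $\tilde R$. It also shows that the lifts of $\fa_{0j}$ have $\eta=0$. So $j\ge2$ is discarded, and $j=0,1$ give rows 10 and 11. \epf

\subsection{Equations with $\fv=\langle\p_u\rangle$}

\begin{theorem}
If $\fv=\langle\p_u\rangle$, the equation and its algebra reduce to a row of Table 3, to row 1 of Table 1 with $m+n\ne1$, or to row 2 of Table 1.
\end{theorem}

\begin{center}
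Table 3. {\it The case $\fv=\langle\p_u\rangle$}\\[1mm]
$\begin{array}{|c|l|l|}\hline
&F&\text{Operators besides }\p_u\\\hline
1&G(t,x,p,q)&\text{none}\\
2&e^{\delta t}G(z,e^{-\delta t}p,e^{-\delta t}q)&P+\delta u\p_u\\
3&EG(p/E,q/E),\ \ E=e^{\delta t+\varepsilon x},\ \varepsilon\le\delta&\p_t+\delta u\p_u,\ \p_x+\varepsilon u\p_u\\
4&G(p-x,q)&\p_t,\ \p_x+t\p_u\\
5&z^{a-2}G(z^{1-a}p,z^{1-a}q)&P,\ D+au\p_u\\
6&z^{-1}G(p-\ln z,q)&P,\ D+(u+t)\p_u\\
7&pG(x,p^aq^{1-a}),\ \ a\ne0,1&\p_t,\ t\p_t+au\p_u\\
8&G(x,e^{-p}q)&\p_t,\ t\p_t+(u+t)\p_u\\
9&pG(x,pe^q)&\p_t,\ t\p_t+x\p_u\\
10&y^{-2}G\bigl((yp-\delta)(yq-\delta)\bigr)&\p_t+\p_x,\ D,\ K+\delta y\p_u\\
11&p^aG(p^{-b}q),\ \ (a,b)\ne(0,0),(1,0),(1,1)&\p_t,\ \p_x,\ S(1,b,a)\\
12&p^aG(q-\ln p)&\p_t,\ \p_x,\ S(1,0,a)+x\p_u\\
13&e^pG(q-\varepsilon p)&\p_t,\ \p_x,\ S(0,0,1)+(t+\varepsilon x)\p_u\\
14&G\bigl(q^{-k}(p-x)\bigr),\ \ k\ne0&\p_t,\ \p_x+t\p_u,\ D_k+(1+k)u\p_u\\
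15&G(p-x-\ln q)&\p_t,\ \p_x+t\p_u,\ t\p_t+(u+t)\p_u\\
16&pG(e^{-x}p^aq^{1-a}),\ \ a\ne0,1&\p_t,\ \p_x+u\p_u,\ t\p_t+au\p_u\\
17&pG(e^{-x}q+\ln p-x)&\p_t,\ \p_x+u\p_u,\ t\p_t+e^x\p_u\\\hline
\end{array}$
\end{center}

\pf Since $[\p_u,Q]\in\fv$, we have $\eta=hu+\rho(t,x)$ with constant $h$, and $h$ vanishes on $[\g,\g]$. Constant terms of $\rho$ may be ignored. The shift $u\to u+\psi(t,x)$ adds $\bar Q\psi-h\psi$ to $\rho$.

Lemma \ref{sl} excludes $\fa_{3j}$. For $\bg=0$ and $\langle P\rangle$, straightening and scaling give rows 1 and 2. For $\fs$, Levi's theorem and the computation in Theorem \ref{t0} give row 10.

\underline{Algebras $\langle P,D\rangle$ and $\fa_{20}$.} In the second case put $\varepsilon=0$. The lift of $P$ has $h=0$ and straightens to $P$. The lift of the dilation has $h=a$ and $P\rho=\text{const}$, so $\rho=ct+\sigma(z)$. A shift by a multiple of $t$ removes $c$ unless $a=1$. A shift by a function of $z$ removes $\sigma$ unless $\bg=\fa_{20}$ and $a=0$. In that case a constant $\sigma$ is discarded, and a nonconstant one is taken as the new $x$. A remaining nonzero $c$ is scaled to 1. We obtain rows 5--9.

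\underline{Algebra $\fa_{11}$.} The commutator of the two lifts is $c\p_u$. If one of them has $h\ne0$, adding a multiple of $\p_u$ to the other makes $c=0$. For $c=0$, straightening and scaling give row 3. Otherwise both have $h=0$. We then reduce them to $\p_t$ and $\p_x+ct\p_u$, and scale $u$ to get row 4.

\underline{Algebras $\fc_k$ and $\fa_{22}$.} Normalize the translations as above. They have $h=0$, except possibly for $\p_x$ in $\fc_0$. This leaves three possibilities.

(i) The translations are $\p_t$ and $\p_x$. Any further operator is $S(\mu,\nu,a)+(\alpha t+\beta x)\p_u$ with constant $\alpha,\beta$, and (\ref{cl}) becomes
\[
(\mu p+\alpha)F_p+(\nu q+\beta)F_q=aF .
\]
We may shift $p$ and $q$, interchange them, and scale $p,q,F$ independently. The vector field on the left is nonzero, since $F\ne0$. Its normal forms, up to a factor, are $p\p_p+bq\p_q$, $p\p_p+\p_q$ and $\p_p+\varepsilon\p_q$. In the last one $a\ne0$, because $\bar Q\ne0$. For $\fc_k$ we obtain rows 11--13.

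For $\fa_{22}$ there are two independent commuting fields of this kind. Commuting affine fields on a line are proportional, so the two fields can be chosen to act on $p$ alone and on $q$ alone. Thus $F$ reduces to $p^mq^n$, $e^pq^n$ or $e^{p+q}$. The last function admits $y\p_u$, and the first admits $u\p_u$ if $m+n=1$, so these do not belong here. The exponents 0 and 1 are discarded.

(ii) The translations are $\p_t$ and $\p_x+t\p_u$, so $F=F(\hat p,q)$ with $\hat p=p-x$. By the commutation relations, the lift of $k_1t\p_t+k_2x\p_x$ has $\eta=(k_1+k_2)u+\alpha t+\beta x$. Hence
\[
(k_2\hat p+\alpha)F_{\hat p}+(k_1q+\beta)F_q=0 .
\]
For $\fa_{22}$, two such equations make $F$ constant. For $\fc_k$ we have $(k_1,k_2)=(1,k)$. Shifts remove $\beta$, and also $\alpha$ if $k\ne0$. This gives rows 14 and 15.

(iii) The translations are $\p_t$ and $\p_x+u\p_u$. The lift $t\p_t+(au+\rho)\p_u$ has constant $\rho_t$ and $\rho_x-\rho$, so $\rho=ce^x$. If $a\ne0$, a shift by a multiple of $e^x$ removes $\rho$. This gives rows 16 and 17. \epf

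\subsection{Equations with $\fv=\langle\p_u,u\p_u\rangle$}

\begin{theorem}
If $\fv=\langle\p_u,u\p_u\rangle$, the equation and its algebra reduce to a row of Table 4, to row 1 of Table 1 with $m+n=1$, or to row 3 of Table 1.
\end{theorem}

\begin{center}
Table 4. {\it The case $\fv=\langle\p_u,u\p_u\rangle$}\\[1mm]
$\begin{array}{|c|l|l|}\hline
&F&\text{Operators besides }\p_u,\ u\p_u\\\hline
1&pG(t,x,q/p)&\text{none}\\
2&pG(z,q/p)&P\\
3&pG(q/p)&\p_t,\ \p_x\\
4&z^{-1}pG(q/p)&P,\ D\\\hline
\end{array}$
\end{center}

\pf The relation $[\p_u,Q]\in[\fv,\fv]$ gives $\eta=hu+\rho$ with constant $h$. The relation $[u\p_u,Q]\in\fv$ makes $\rho$ constant. So $\g=\fv\oplus\bg$, and algebras containing $\fa_{20}$ or $\fa_{02}$ are discarded.

Besides the algebras of Table 4, only $\fs$ and $\fc_k$ with $k\ne0$ remain. For $\fs$, the function in row 8 of Table 2 must be independent of $u$ and homogeneous of degree one in $p,q$. Thus $F=cy^{-1}(pq)^{1/2}$. For $\fc_k$ we have $pF_p+qF_q=F$ and $pF_p+kqF_q=(1+k)F$. Hence $k\ne1$ and $F=cp^{1-n}q^n$ with $n=k/(k-1)$, and $c$ scales to 1. \epf

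\subsection{Equations with a two-dimensional Abelian ideal $\fv$}

Here $\fv=\Phi\p_u$, where $\Phi$ is spanned by two functions of $t,x$ whose ratio depends on both variables. Define functions $\alpha_i(t,x)$, $\beta_i(t,x)$ by
\[
\phi_x=\alpha_1\phi_t+\alpha_0\phi,\qquad\phi_{tx}=\beta_1\phi_t+\beta_0\phi\qquad\text{for all }\phi\in\Phi .
\]

\begin{theorem}\label{tab}
In this case the equation and its algebra reduce to a row of Table 5 or to one of rows 4--7 of Table 1.
\end{theorem}

\begin{center}
Table 5. {\it The case $\fv=\Phi\p_u$, $\dim\Phi=2$}\\[1mm]
$\begin{array}{|c|l|l|}\hline
&F&\text{Operators besides }\Phi\p_u\\\hline
1&\beta_1p+\beta_0u+G(t,x,q-\alpha_1p-\alpha_0u)&\text{none}\\
2&\beta_1p+\beta_0u+G(z,q-\alpha_1p-\alpha_0u),\ \ P\Phi\subset\Phi&P\\
3&cu+e^{as+by}G(e^{-as-by}w)&\p_s+au\p_u,\ \p_y+bu\p_u\\
4&\delta u+e^{\delta s}y+e^{\delta s}G(e^{-\delta s}w)&\p_s+\delta u\p_u,\ \p_y+\theta(s)\p_u\\
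5&cs^{-2}u+s^{a-2}G(s^{1-a}w)&D+au\p_u,\ \p_y\\
6&(a-1)(a-2)s^{-2}u+s^{a-3}y+s^{a-2}G(s^{1-a}w)&D+au\p_u,\ \p_y+\theta(s)\p_u\\
7&\zeta^{a-2}G(\zeta^{1-a}w),\ \ \zeta=y-ks&D+au\p_u,\ \p_s+k\p_y\\
8&\ln\zeta+G(w/\zeta),\ \ \zeta=y-ks&D+(2u+\frac12s^2)\p_u,\ \p_s+k\p_y\\\hline
\end{array}$
\end{center}

In row 2, $\Phi$ is spanned by the components of $e^{tM}f(z)$, for a constant $2\times2$ matrix $M$ and a vector function $f$. In rows 3--8, $\Phi$ consists of the solutions $\phi(s)$ of $\phi''=\kappa\phi$, where $\kappa=F_u$. In rows 4 and 6, $\theta''-\kappa\theta=F_y$. In rows 5 and 6 we take $s>0$.

\medskip
\pf All operators have $\eta=h(t,x)u+\rho(t,x)$. If $\dim\bg\le1$, a change affine in $u$ gives row 1 or 2.

Let $\dim\bg\ge2$. Relation (\ref{slope}) excludes $\fa_{20}$ and $\fa_{02}$. Every remaining algebra contains $\fa_{11}$ or $\langle P,D\rangle$, so $\phi_t/\phi_x$ is constant. Then $\tau'=\xi'$ throughout $\bg$, which leaves $\fa_{11}$, $\langle P,D\rangle$ and $\fc_1$.

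Scale $x$ so that $\phi=\phi(s)$, and multiply $u$ by $(\phi')^{-1/2}$. Now $\Phi$ is the solution space of an equation $\phi''=\kappa(s)\phi$, and $F=\kappa u+H(s,y,w)$ with $H_{ww}\ne0$. For $Q\in\g$ put $f=\bar Qs$, an affine function of $s$. The condition $f\phi'-h\phi\in\Phi$ for all $\phi\in\Phi$ is equivalent to
\[
h=\text{const},\qquad f\kappa'+2f'\kappa=0 .
\]
In particular, $h$ vanishes on $[\g,\g]$. After the scaling, $P$ is proportional to $\p_y$ or to $\p_s+k\p_y$.

\underline{Algebras $\langle\p_y,\p_s\rangle$ and $\langle\p_y,D\rangle$.} Here $\kappa=c$ and $\kappa=cs^{-2}$ respectively. Straighten the first operator to $\p_y+bu\p_u$, where $b=0$ for the second algebra. The other operator has $\eta=au+\rho$ with $\rho_y-b\rho\in\Phi$. If $b\ne0$, then $\rho=e^{by}\sigma(s)$ modulo $\Phi$. A shift of $u$ of the same form removes it, and we get row 3.

Let $b=0$, so that $\rho=y\psi(s)+\sigma(s)$ with $\psi\in\Phi$. A shift by a function of $s$ removes $\sigma$. For the two algebras put, respectively,
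\[
N=\p_s-a,\quad\ell=\p_s^2-c,\quad E=e^{as};\qquad\quad N=s\p_s+1-a,\quad\ell=s^2\p_s^2-c,\quad E=s^{a-1}.
\]
The operators $N$ and $\ell$ commute, $\ker N=\langle E\rangle$ and $\ker\ell=\Phi$. The shift $u\to u+y\theta(s)$ with $N\theta=-\psi$ removes $\rho$ and turns $\p_y$ into $\p_y+\theta\p_u$. Since $N\ell\theta=0$, the function $\ell\theta$ is a multiple of $E$. If $\ell E\ne0$, we can choose $\theta$ with $\ell\theta=0$. If $\ell\theta=0$, then $\theta\p_u\in\fv$ may be dropped, which gives rows 3 and 5. Otherwise $\ell E=0$, and scaling gives rows 4 and 6.

\underline{Algebra $\langle\p_s+k\p_y,D\rangle$.} Here $\kappa=0$. Straighten the first operator. The second has $\eta=au+cs^2+\sigma(\zeta)$ modulo $\Phi$. A shift by a function of $\zeta$ removes $\sigma$, and a shift by a multiple of $s^2$ removes $c$ unless $a=2$. This gives rows 7 and 8.

\underline{Algebra $\fc_1$.} Here $\kappa=0$ and the translations have $h=0$. Rows 3 and 4 give $F=cy+G(w)$ with $G''\ne0$. For the operator $D+(au+\rho)\p_u$, the classifying equation is
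\[
cy+\bigl((a-1)w+\rho_y\bigr)G'=(a-2)(cy+G)+\rho_{ss}-\rho_{yy}.
\]
Differentiation in $w$ shows that $\rho_y$ is a constant $\beta$. Then $\rho_{ss}$ does not depend on $y$, and the equation splits into
\[
(a-3)c=0,\qquad\bigl((a-1)w+\beta\bigr)G'=(a-2)G+\gamma,\qquad\gamma=\text{const}.
\]
Adding multiples of $y$ and $s^2$ to $u$ shifts $w$ and $G$. Scalings of $u$ and of $(s,y)$ rescale them independently. So $G$ reduces to $e^w$ if $a=1$, to $\ln w$ if $a=2$, and otherwise to $w^m$ with $m=(a-2)/(a-1)$. For $c=0$ these are rows 4--6 of Table 1. For $c\ne0$ we have $a=3$, which is row 7. \epf

\section{Group classification of equation (\ref{A})}

The terms with $q$ in (\ref{cl}) give $\eta=h(x)u+\rho(t,x)$. With $\lambda=h-\tau'$ and $\sigma=\rho_t$, the remaining terms are
\begin{equation}\label{clA}
\tau F_t+\xi F_x+(\lambda p+\sigma)F_p=(\lambda-\xi')F+h'p+\sigma_x .
\end{equation}
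We work modulo the ideal $\{\phi(x)\p_u\}$, so an operator is determined by its action on $t,x,p$. The commutator of two operators has $h=\xi_1h_2'-\xi_2h_1'$.

The transformations between equations (\ref{A}) are those with $U=H(x)u+\Psi(t,x)$ and no interchange of $t$ and $x$. They reduce an operator with $\xi\ne0$ to one with $\eta=0$. For an operator with $\xi=0$ and $\tau\ne0$, they remove $\rho$ but preserve $h$. Put $\bar z=t-\varepsilon x$.

\begin{theorem}\label{tA}
Every equation (\ref{A}) and its algebra reduce to a row of Table 6.
\end{theorem}

\begin{center}\small
Table 6. {\it Equations (\ref{A})}\\[1mm]
$\begin{array}{|c|l|l|}\hline
&F&\text{Operators besides }\phi(x)\p_u\\\hline
1&G(t,x,p)&\text{none}\\
2&G(\bar z,p)&\p_x+\varepsilon\p_t\\
3&tp+e^{tx}G(x,e^{-tx}p)&\p_t+xu\p_u\\
4&G(x,p)&\p_t,\ t\p_t+u\p_u\\
5&\bar z^{a-2}G(\bar z^{1-a}p)&\p_x+\varepsilon\p_t,\ D+au\p_u\\
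6&tp+x^{-1}e^{tx}G(e^{-tx}p)&\p_t+xu\p_u,\ D_{-1}+u\p_u\\
7&G(p)&\p_t,\ \p_x,\ t\p_t+u\p_u\\
8&p^m,\ \ m\ne0,1,2&\text{those of row 7},\ (1-m)x\p_x+u\p_u\\
9&p^2&\text{those of row 7},\ x\p_x-u\p_u,\ x^2\p_x-(2xu+t)\p_u\\
10&e^p&\text{those of row 7},\ x\p_x-t\p_u\\
11&y^{2m-2}p^m-2ay^{-1}p,\ \ a=\frac m{1-m},\ m\ne0,1&\p_t+\p_x,\ D+au\p_u,\ K+2axu\p_u\\
12&2y^{-1}p+y^{-3}\bigl(1\pm\exp(y^2p)\bigr)&\p_t+\p_x,\ D-u\p_u,\ K+(\ln y-2xu)\p_u\\
13&p\bigl(\ln p+G(t,x)\bigr)&e^xu\p_u\\
14&p\bigl(\ln p+G(y)\bigr)&e^xu\p_u,\ \p_t+\p_x\\
15&p\bigl(\ln p+tG(x)\bigr)&e^xu\p_u,\ \p_t+h(x)u\p_u,\ \text{ where }h'-h=G\\
16&p(\ln p+te^{kx}),\ \ k\ne0&\text{those of row 15},\ \p_x-k(t\p_t+u\p_u)\\
17&p\ln p&\text{those of row 7},\ e^xu\p_u\\\hline
\end{array}$
\end{center}

\pf In each case we assume that the earlier ones do not apply.

\underline{Case 1: there is a nonzero vertical operator.} It has $h\ne0$, since otherwise (\ref{clA}) gives $\sigma F_{pp}=0$. Shift $u$ to make $\rho=0$. Then $pF_p-F=(h'/h)p$, so $h'\ne0$. Taking $\ln h$ as the new $x$, we get $F=p(\ln p+g(t,x))$. For this function (\ref{clA}) splits into
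\begin{equation}\label{log}
\sigma=0,\qquad\xi'=0,\qquad h'-h=\tau g_t+\xi g_x-\tau' .
\end{equation}
Transformations add arbitrary functions of $t$ and of $x$ to $g$. So $g_{tx}=0$ reduces to $g=0$, and (\ref{log}) gives row 17.

Let $g_{tx}\ne0$. If $\bg$ has a nonzero element with $\xi=0$, we reduce it to $\p_t$ and get $g=tG(x)$ with $G'\ne0$. Then (\ref{log}) implies $\tau''=0$ and $\tau'G+\xi G'=0$, which gives rows 15 and 16. Otherwise $\dim\bg\le1$ and $\p_x\notin\bg$, which gives rows 13 and 14.

\underline{Case 2: $\bg\supset\fa_{02}$.} Straighten $\p_x$. The lift of $x\p_x$ has constant $h$ and $\sigma=\sigma(t)$, and $(hp+\sigma)F_p=(h-1)F$. A change of $t$, a shift of $p$ and a scaling of $x$ reduce $F$ to $p^m$ if $h\ne0$, and to $e^p$ if $h=0$. For these functions (\ref{clA}) splits as follows:
\[
\begin{array}{ll}
p^m,\ m\ne2:&(m-1)\lambda=-\xi',\quad\sigma=h'=0;\\
p^2:&\lambda=-\xi',\quad2\sigma=h',\quad\sigma_x=0;\\
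e^p:&\lambda=0,\quad\sigma=-\xi',\quad h'=\sigma_x=0 .
\end{array}
\]
The solutions are the operators of rows 8--10.

\underline{Case 3: some nonzero operator has $\xi=0$ and constant $h$.} Reduce it to $\p_t+hu\p_u$, and take $e^{ht}$ as the new $t$ if $h\ne0$. The operator then fixes $x$ and $p$, so $F=G(x,p)$. Differentiate (\ref{clA}) in $t$ and fix $t$. The result is the condition for a vertical symmetry, so $\tau''=\sigma_t=0$. Hence $\bg=\fa_{20}$ or $\fa_{21}$. The first is row 4. In the second, a change of $x$ and $U=H(x)u+t\psi(x)$ straighten the additional operator and give row 7.

\underline{Case 4: some nonzero operator has $\xi=0$.} Such operators form an ideal. Their commutators have $h=0$ and therefore vanish. So the ideal is one-dimensional, and its generator reduces to $Y=\p_t+xu\p_u$. This gives row 3.

Any other operator satisfies $[Y,Q]=cY$, whence $\tau'=c$ and $\xi=-cx$. Thus there is at most one more basis operator, with $\bar Q=D_{-1}$. It acts on the invariants $x$ and $v=e^{-tx}p$ of $Y$ as $-x\p_x+(\lambda(x)v+\sigma_0(x))\p_v$. A change $v\to H(x)v+\psi(x)$ preserves $Y$ and removes $\lambda$ and $\sigma_0$. This gives row 6.

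\underline{Case 5: all other equations.} By Lemmas \ref{base} and \ref{inf}, $\bg$ is $0$, $\langle\p_x+\varepsilon\p_t\rangle$, $\langle\p_x+\varepsilon\p_t,D\rangle$ or $\fs$. Straighten the translation. The lift of $D$ has constant $h=a$ and $\sigma=\sigma(\bar z)$, and a shift of $p$ by a function of $\bar z$ removes $\sigma$. This gives rows 1, 2 and 5.

For $\fs$, take $y>0$. The commutation relations show that the lift of $K$ has $h=2ax$ and $\sigma=cy^a$. With $F=y^{a-2}G(v)$ and $v=y^{1-a}p$, equation (\ref{clA}) becomes
\[
\bigl(c-(1+a)v\bigr)G'=-aG+2av-ac .
\]
If $a\ne-1$, a shift of $v$ makes $c=0$. Then $G=-2av+bv^{a/(1+a)}$, which scales to row 11. If $a=-1$, then $G''\ne0$ forces $c\ne0$. We scale $c$ to 1 and get $G=2v+1+be^v$. A shift of $v$ gives row 12. \epf

\section{Group classification of equations (\ref{B})--(\ref{D})}

\begin{theorem}\label{tB}
Every equation (\ref{B}), (\ref{C}) or (\ref{D}) that is not equivalent to a linear one reduces, with its algebra, to a row of Table 7. The three blocks of the table correspond to the three classes. In each row, $\g$ is the direct sum of the span of the listed operators and the algebra displayed with the class.
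\end{theorem}

\begin{center}
Table 7. {\it Equations (\ref{B})--(\ref{D})}\\[1mm]
$\begin{array}{|c|l|l|}\hline
&F&\text{Additional operators}\\\hline
1&qG(t,u,p)&\text{none}\\
2&qG(u,p)&\p_t\\
3&qG(t,p)&\p_u\\
4&qG(e^{-\delta t}p)&\p_u,\ \p_t+\delta u\p_u\\
5&qe^uG(e^{-u}p)&\p_t,\ t\p_t-\p_u\\
6&qp^m,\ \ m\ne0,1&\p_t,\ \p_u,\ mt\p_t+(m-1)u\p_u\\
7&qe^p&\p_t,\ \p_u,\ t\p_t+(u-t)\p_u\\
8&q\bigl(u+c(2p-u^2)^{1/2}\bigr),\ \ c\ne0&\tilde R(1),\ \tilde R(t),\ \tilde R(t^2)\\
9&uq&\text{all }\tilde R(\tau)\\\hline
10&e^uG(t,p)&\text{none}\\
11&e^uG(p)&\p_t\\
12&e^up^m,\ \ m\ne0,1&\p_t,\ t\p_t+(m-1)\p_u\\
13&e^{u+p}&\p_t,\ e^{-t}\p_u\\
14&e^up&\text{all }\tau(t)\p_t\\
15&e^u&\text{all }\tau(t)\p_t-\tau'\p_u\\\hline
16&up+p^2&\p_t\\\hline
\end{array}$
\end{center}

\pf \underline{Class (\ref{B}).} The terms of (\ref{cl}) without $q$ give $\eta_xG=\eta_{tx}+\eta_{xu}p$. If $\eta_x\ne0$, fixing $x$ gives $G=(f_t+f_up)/f$ for some $f(t,u)$. Then $\tilde u=\int du/f$ satisfies $\tilde u_{tx}=0$, which is excluded. Hence $\eta_x=0$, and the additional operators form an algebra of fields $\tau(t)\p_t+\eta(t,u)\p_u$. All normalizations can be made independent of $x$.

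This algebra contains no pair $\p_u,u\p_u$ and no pair $\p_u,\phi(t)\p_u$ with $\phi'\ne0$, since either forces $G_u=G_p=0$. Together with $\eta_x=0$, this shows that the equation is not equivalent to (\ref{A}). Lemma \ref{vert} now leaves $\fv=0$ or $\langle\p_u\rangle$.

Let $d$ be the dimension of the projection to the $t$-axis. For $d\le1$, straightening gives rows 1--4. For $d=2$ and $\fv=0$, the operators reduce to $\p_t$ and $t\p_t-\delta\p_u$. If $\delta=0$, then $F=f(u)pq$, which is linearizable. If $\delta=1$, we get row 5. For $d=2$ and $\fv=\langle\p_u\rangle$, they reduce to $\p_t$ and $t\p_t+(au+ct)\p_u$. Then $((a-1)p+c)G'=-G$, which gives rows 6 and 7.

For $d\ge3$, apply Lemmas \ref{inf} and \ref{sl} with $t\leftrightarrow x$. The first alternative gives $f(u)pq$. The second gives $ce^uq$, which is equivalent to row 14. The third gives rows 8 and 9 with their full algebras. Row 9 is not linearizable, because its vertical symmetries satisfy $\eta_{uu}=0$ and $\eta=\eta_{tu}$, and so vanish.

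\underline{Class (\ref{C}).} The terms with $q$ give $\eta=h(x)u+\rho(t,x)$. The terms with $ue^u$ give $h=0$, and those without $e^u$ give $\rho_{tx}=0$. Differentiating the rest in $x$ gives $\rho_x=-\xi''$. So the additional operators are $\tau(t)\p_t+\rho(t)\p_u$, where
\begin{equation}\label{clC}
\tau G_t+(\rho'-\tau'p)G_p+(\rho+\tau')G=0 .
\end{equation}
A nonzero solution with $\tau=0$ has $\rho'\ne0$ and reduces to $e^{-t}\p_u$. Then $G=f(t)e^p$. A shift of $u$ by a function of $t$, with $x\to-x$ if necessary, gives row 13. A solution with $\tau\ne0$ straightens to $\p_t$, so that $G=G(p)$.

If there is a further solution, (\ref{clC}) shows that $G$ is $c$, $ce^{mp}$ or $c(p+b)^m$, with $m\ne0$. The first two give rows 15 and 13. In the third, if $m\ne1$, the shift $u\to u+bt$ and a change of $t$ give row 12. If $m=1$, then $\rho=0$ and $b\tau'=0$, so $b=0$, and we get row 14. For rows 12--15, splitting (\ref{clC}) in $p$ gives exactly the listed operators.

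\underline{Equation (\ref{D}).} Again $\eta=h(x)u+\rho$. The coefficients of $p^0$, $p^1$ and $p^2$ give $\rho_t=0$, then $h=-\xi'$ and $\rho=h'$, and finally $\tau'=0$. \epf

\section{Completing group classification}

Theorems \ref{infinite}--\ref{tB} show that the tables are exhaustive. To prove Theorem \ref{main}, it remains to check maximality and inequivalence.

\begin{lemma}\label{gen}
Consider a row with $F=F_0+WG(I)$, $I=(I_1,\dots,I_r)$, in which some $I_j$ depends on $p$ or $q$. There is a polynomial $G$, with any prescribed 2-jet at one point, such that every symmetry of the equation annihilates $I_1,\dots,I_r$.
\end{lemma}

\pf Fix $(t,x,u)$. Equation (\ref{cl}), taken for all $p,q$, is a linear system for the twelve values of $\tau,\xi,\eta$ and their derivatives that occur in it. Let $V(G)$ be its solution space, and let $V_0$ be the intersection of these spaces over all polynomials $G$. Each space is cut out by finitely many of the equations, so its dimension is upper semicontinuous in $(t,x,u)$. Choose a point where $\dim V_0$ is minimal.

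Suppose that some vector lies in $V(G)$ but not in $V(G_1)$. It violates the equation for $G_1$ on a dense open set of $(p,q)$. In this set choose a point where $I$ differs from the prescribed point and from its values at the finitely many points that define $V(G)$. By Hermite interpolation, there is a polynomial with the 2-jets of $G$ at the old values of $I$ and the 1-jet of $G_1$ at the new value. Its space $V$ is strictly smaller than $V(G)$.

After finitely many steps $V(G)=V_0$ at the chosen point, and hence near it. Every symmetry for this $G$ is then a symmetry for all polynomials $G$. Comparing $G=0$, $1$ and $I_j$ shows that it annihilates $I_j$. \epf

\underline{Maximality in Tables 1--5.} The equations of Table 1 have $F_{pp}F_{qq}\ne0$. Their algebras are thus finite-dimensional, and by Theorems \ref{t0}--\ref{tab} they have dimension at most five.

In each row of Tables 2--5, the 2-jet of $G$ can be chosen so that $F_{pp}F_{qq}\ne0$. The full algebra then occurs in Tables 1--5. Every $d$-dimensional algebra there has exactly $5-d$ independent invariants. By Lemma \ref{gen}, for a suitable $G$ the full algebra has as many invariants as the listed one, so the two coincide.

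\underline{Maximality in Tables 6 and 7.} In the rows covered by Lemma \ref{gen}, choose $F_{pp}\ne0$. A larger algebra would belong to a row of the same class with equally many invariants and more operators. The only candidates are in Table 6: row 4 for rows 2 and 3, and row 7 for rows 5 and 6. Rows 2 and 5 have a larger projection to the $x$-axis than their candidates. Rows 3 and 6 contain an operator with $\xi=0$ and nonconstant $h$, and their candidates do not.

For rows 13 and 14 of Table 6, equation (\ref{log}) implies $\tau\Omega_{tx}+\xi\Omega_{xx}=0$ with $\Omega=\ln g_{tx}$. In row 13 this forces $\tau=\xi=0$ if $\Omega_{xx}/\Omega_{tx}$ depends on $x$. In row 14 it forces $\tau=\xi$ if $\Omega_{xx}\ne0$. Row 15 is maximal unless $G=ce^{kx}$.

Rows 11 and 12 of Table 6 are the only ones there with $\bg\supset\fs$. Rows 6 and 7 of Table 7 are the largest in their block with $\fv\ne0$. For all other rows without $G$, the full algebra was computed above.

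\underline{Inequivalence.} The types of $\fv$ and $\bg$ are invariant. In Tables 1--5, rows that share them are separated as follows.
\begin{itemize}
\item In Table 1, by the form of $F_{pp}$ as a function of $p,q$, up to affine changes of each variable and a factor. The only exception is row 7 against row 4 with $m=\frac12$. The derived algebra is three-step nilpotent in row 7 and at most two-step nilpotent in rows 4--6.
\item In Table 2, by transitivity on the $(t,x,u)$-space.
\item In Table 3, rows 3--9, by the isomorphism type of $\g$. In rows 11--17 the preimage of $\fa_{11}$ is Abelian, Heisenberg or non-nilpotent. Within each of these groups the isotropy acts differently on $(p,q)$.
\item In Table 5, by whether $\fv$ has a complementary subalgebra and whether $[\bg,\bg]$ is tangent to the lines $s=\text{const}$.
\end{itemize}
Table 6 is the only one with $\dim\fv=\infty$. In Table 7, the algebra displayed with the class is the derived algebra of the ideal $\tau=0$. Its orbits in the $(t,x,u,p,q)$-space have dimension 2, 3 and 4 in the three blocks. Rows 9, 14 and 15 have such an algebra in both directions, with the different pairs of dimensions $\{2,4\}$, $\{2,3\}$ and $\{3,3\}$. Within Table 6 and within each block of Table 7, rows with the same $\fv$ and $\bg$ are otherwise separated by whether $F_{pp}$ is a power or an exponential. Theorem \ref{main} is proved. \hfill$\Box$

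\section{Symmetry reduction and solutions of a new invariant equation}

Row 7 of Table 1 is the equation
\begin{equation}\label{new}
u_{ss}=u_{yy}+|u_y|^{1/2}+cy,\qquad c\ne0 .
\end{equation}
It belongs to the class of \cite{LZM}. That paper lists four nonlinearities with five-dimensional algebras: $|u_y|^k$, $e^{u_y}$, $m\ln|u_y|$ and $-u^{-1}u_y^2$. The first three are equivalent to rows 4--6. In the fourth, $v=\ln|u|$ satisfies $v_{yy}=v_{ss}+v_s^2$, which is row 4 with $m=2$ after $s\leftrightarrow y$. By Theorem \ref{main}, equation (\ref{new}) is equivalent to none of them.

The operator $\p_y+(\frac c2s^2+b)\p_u$ reduces (\ref{new}) to a quadrature:
\[
u=\bigl(\tfrac c2s^2+b\bigr)y+\varphi(s),\qquad\varphi''=\bigl|\tfrac c2s^2+b\bigr|^{1/2}.
\]
The solutions invariant under $D+3u\p_u$ include
\[
u=\tfrac13a^2(y+ks)^3-\tfrac16cks^3,\qquad2a^2(k^2-1)=a+c,
\]
in the region $a(y+ks)>0$. Indeed, there $|u_y|^{1/2}=a(y+ks)$ and $u_{ss}-u_{yy}=(a+c)(y+ks)-cks$.

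\section{Concluding remarks}

The results for the class (\ref{eq}) are the following.
\begin{enumerate}
\item A finite-dimensional symmetry algebra has dimension at most five. Tables 1--5 list all such algebras with their equations, and seven families attain the bound.
\item An equation with six independent point symmetries has infinitely many. It is equivalent to a linear equation, covered by Lie's classification, or to an equation of Table 6 or 7.
\item The list of five-dimensional cases in \cite{LZM} must be extended by (\ref{new}), and two of its entries are related by a point transformation.
\end{enumerate}

By \cite[Theorem 2(ii)]{Pop}, every contact transformation between equations with $F_{pp}F_{qq}\ne0$ is a prolonged point transformation. For these equations, which include all of Table 1, our classification is therefore also the contact classification.

The results concern analytic $F$ near generic points. Different rows are inequivalent, but we have not removed the equivalences between values of the constants or of $G$ within one row, such as $m\leftrightarrow n$ in row 1 of Table 1.

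\end{document}
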